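# Bose fields that do not reach thermal equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the projected Gross-Pitaevskii equation for a homogeneous three-dimensional Bose gas is not ergodic. At strong nonlinearity the cutoff stabilises a crystal of vortices. An open set of wave functions then stays almost uncondensed for all time, although other states with the same number, energy and momentum are at least half condensed. We give an explicit threshold, and show that for sufficiently strong nonlinearity such traps exist at every energy in a macroscopic interval, in arbitrarily large systems. For the nonlinearities and cutoff used by Davis, Morgan and Burnett, we show that a fixed fraction of every sufficiently low energy surface is filled by invariant tori with nonthermal quasiparticle populations.

---

The highly occupied modes of a Bose gas behave as a classical field, which makes their thermal dynamics accessible to computation. Davis, Morgan and Burnett [1,2] introduced the projected Gross-Pitaevskii equation (PGPE) for these modes. In their simulations, randomised wave functions relaxed to a state determined by the total energy, and a fit to equipartition gave its temperature. They expected general states to do the same, on the grounds that a nonlinear system with many degrees of freedom should be ergodic. This assumption also underlies later microcanonical thermometry [3] and much of the classical field method [4].

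Subsequent work has not settled the question. Wave kinetic theory has been derived for the untruncated equation on finite multiples of the kinetic time [5]. Simulations have found delayed thermalization and metastable counterflow [6], and nonthermal spectra in resonant traps [7]. Plane waves of the untruncated equation are known to be stable for long but finite times [8].

For infinite times, Kolmogorov-Arnold-Moser (KAM) theory provides invariant tori of the untruncated equation, of finite [9] and recently of infinite and full dimension [10,11]. These results do not concern the microcanonical measure of the PGPE. Non-ergodicity at low energy has been proved for Fermi-Pasta-Ulam chains [12], but those proofs need an integrable quartic normal form. No such form is available here, because all modes with the same $|\mathbf k|$ are degenerate.

In this Letter we prove that the PGPE is not ergodic, by two independent mechanisms. The first acts at extensive energy and strong nonlinearity. The second acts at low energy for every rational value of the nonlinear constant.

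We take a periodic box of side $2\pi$ and write $\int$ for the spatial mean. The PGPE is

$$i\partial_t\psi=-\nabla^2\psi+g\,\mathcal P\{|\psi|^2\psi\},\qquad \psi=\sum_{k\in C}c_ke^{ik\cdot x},\tag{1}$$

where $\mathcal P$ projects exactly onto $C=\{k\in\mathbb Z^3:|k|<K\}$. It conserves

$$N=\int|\psi|^2,\qquad H=\int\Big(|\nabla\psi|^2+\frac g2|\psi|^4\Big),\qquad P=\sum_k k|c_k|^2 .\tag{2}$$

Let $\Sigma_E$ be the surface $N=1$, $P=0$, $H=E$. The condensate fraction is $N_0=|c_0|^2$, and the ground state energy is $g/2$. We write $R$ for the largest integer below $K$, and assume $R\ge3$.

In the notation of Ref. [1], $g=C_{\rm nl}/4\pi^2$ and $\tilde E=4\pi^2E$, and the cutoff used there is $K=15$. The thermodynamic limit is $K\to\infty$ at fixed $\gamma=g/K^2$, in which energies of order $K^2$ are extensive.

**Result 1.** *(a) Let $\kappa$ be the largest integer with $R^2+\kappa^2<K^2$, and suppose that*

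$$g>\max\{2R^2,\ 4\kappa(2R-\kappa)\}.\tag{3}$$

*Then $\cos Rx_1+i\cos Rx_2$ is a strict local minimum of $H$ at $N=1$, up to phase and translation, with energy $E_v=R^2+5g/8$. For every $E$ slightly above $E_v$, the surface $\Sigma_E$ contains a nonempty invariant subset, both open and closed, on which $N_0=O(E-E_v)$.*

*(b) There are constants $\epsilon,\gamma_0>0$ with the following property. If $\gamma\ge\gamma_0$ and $K$ is large enough, then for every $E$ with*

$$(1-\tfrac34\epsilon)K^2\le E-\tfrac58g\le(1-\tfrac14\epsilon)K^2\tag{4}$$

*the surface $\Sigma_E$ contains such a subset on which $N_0=O(K^{-3})$.*

*In both cases $\Sigma_E$ also contains states with $N_0\ge1/2$, and is therefore disconnected.*

For $K=15$, condition (3) reads $g>460$, which holds for $C_{\rm nl}\ge1.82\times10^4$. For $R\ge24$ it reduces to $g>2R^2$, and we shall see that this threshold is sharp when $R$ is even.

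The proof uses the standard energy method for stability [13]. Take $k_1,k_2\in C$ such that the parallelogram spanned by $k_1\pm k_2$ has both heights at least $K$. This holds in case (a), where $k_1=Re_1$, $k_2=Re_2$ and the heights are $\sqrt2R\ge R+1$. Put $X=k_1\cdot x$, $Y=k_2\cdot x$, $n_i=|k_i|^2$ and $\tau=(n_1-n_2)/g$, and consider the vortex crystal

$$\psi_v=\sqrt{1-2\tau}\,\cos X+i\sqrt{1+2\tau}\,\cos Y .\tag{5}$$

The harmonics $3k_i$, $2k_1\pm k_2$ and $k_1\pm2k_2$ lie outside $C$. Substitution then shows that $\psi_v$ is a critical point of $\mathcal F=H-\mu N$, with $N=1$, $P=0$ and

$$\mu=\frac{n_1+n_2}2+\frac{5g}4,\qquad E_v=\frac{n_1+n_2}2+\frac{5g}8-\frac{(n_1-n_2)^2}{2g}.\tag{6}$$

Let $d$ be the distance from $\psi$ to the phase rotations and translates of $\psi_v$, in a norm that dominates the $L^2$ norm. We shall prove a bound of the form

$$\mathcal F(\psi)-\mathcal F(\psi_v)\ge c\,d^2\quad\text{for } d\le d_0,\tag{7}$$

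with $d_0$ small. For $E_v<E<E_v+cd_0^2$, the part of $\Sigma_E$ with $d<d_0$ is then open and closed, and hence invariant. It is nonempty because the path $\sqrt{1-\beta}\,\psi_v+\sqrt\beta$ has $N=1$ and $P=0$, and passes through all these energies before it reaches $d=d_0$.

The states with $N_0\ge1/2$ are of the form $\sqrt{1-\beta}+\sqrt{2\beta}\cos X$ with $0\le\beta\le1/2$. Their energies cover the range from $g/2$ to $n_1/2+17g/16$, which includes $E$ in both cases.

To obtain (7), first take $\tau=0$ and perturb $\psi_v$ by $\phi=f+ih$, with $f$ and $h$ real. The second-order change in $\mathcal F$ is $\sum_p(|p|^2-n_1)|\phi_p|^2+gQ(\phi)$, where

$$Q=\int\Big[\big(\cos^2X+\cos^2Y-\tfrac54\big)(f^2+h^2)+2(f\cos X+h\cos Y)^2\Big].\tag{8}$$

This form couples $f_p$ to $f_{p\pm2k_i}$ and to $h_{p\pm k_1\pm k_2}$, and likewise with $f$ and $h$ interchanged. Each set of coupled amplitudes thus lies on a translate of the lattice generated by $k_1\pm k_2$.

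Two points of $C$ are less than $2K$ apart, so their coordinates on such a lattice differ by at most one. Each set is therefore confined to the vertices $q\pm k_1$, $q\pm k_2$ of a single cell. Call the amplitudes on these two pairs $z_\pm$ and $w_\pm$, setting them to zero at vertices outside $C$. Expanding (8), we find that the cell contributes

$$\tfrac12|z_++z_-+w_++w_-|^2+\tfrac14|z_+\pm z_-|^2+\tfrac14|w_+\pm w_-|^2\tag{9}$$

to $Q$. The upper signs apply when $z_\pm$ are amplitudes of $f$, and the lower signs when they are amplitudes of $h$.

In case (a), both of $q\pm k_1$ can lie in $C$ only if $q_1=0$ and $|q_2|\le\kappa$, and each then has $|p|^2-R^2=|q|^2$. The same holds for $q\pm k_2$ with the axes interchanged. There are three kinds of cell.

(i) Each pair lies wholly inside or wholly outside $C$. The contribution is strictly positive unless $q=0$. At $q=0$ the null vectors of (9) are exactly the phase rotation and the two translations.

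(ii) One pair lies inside $C$, and the other has a single member $p$ inside. Then $q\neq0$ and $|p|\ge R-\kappa$. The full pair has positive kinetic term, and the single amplitude has coefficient at least $g/4-\kappa(2R-\kappa)>0$.

(iii) Each pair has at most one member inside $C$. Call these $p$ and $p'$, so that $|p-p'|=\sqrt2R$. With $G=3g/4-R^2$, the contribution is

$$(G+|p|^2)|z|^2+(G+|p'|^2)|w|^2+g\,{\rm Re}\,z\bar w .\tag{10}$$

The Cauchy-Schwarz inequality gives

$$(G+|p|^2)(G+|p'|^2)\ge G(|p|+|p'|)^2\ge2R^2G .$$

This exceeds $g^2/4$ for $2R^2<g<4R^2$, so (10) is positive definite there. Increasing $g$ only adds a positive form.

The Hessian is therefore positive definite transverse to the symmetries. Taylor's theorem gives (7) in the $L^2$ norm, and $N_0\le d^2$ completes the proof of (a). If $R$ is even and $g<2R^2$, the choice $p=-p'=(R/2,R/2,0)$, $z=-w$ makes (10) negative, which proves sharpness.

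For part (b) we must show that the energy windows of different crystals overlap. Fix a small $\epsilon$. Take $k_1,k_2$ perpendicular to within an angle $\epsilon$, with $(1-\epsilon)K^2\le n_i<K^2$ and $|n_1-n_2|\le4\sqrt g$. Then $\tau=O(g^{-1/2})$. Constants in this part depend only on $\epsilon$.

Label the four wave vectors $(p_1,\dots,p_4)=(k_1,k_2,-k_1,-k_2)$, and measure $d$ in the norm

$$\|\phi\|_*^2=\sum_{p\in C}\Big(1+\min_j|p-p_j|^2\Big)|\phi_p|^2 .\tag{11}$$

The reciprocals of these weights sum to $O(K)$. Taking $\psi_v$ to be the nearest crystal, every partial Fourier sum of $\psi-\psi_v$ is thus uniformly $O(\sigma)$, where $\sigma=\sqrt K\,d$. We suppose that $\sigma$ is small and $\gamma$ large.

Set $r=\sqrt\epsilon K$. If both of $q\pm p_j$ lie in $C$, then $|q|<r$. We introduce envelopes, as in the theory of patterns [14], by writing

$$\psi=\psi_A+\chi,\qquad \psi_A=\sum_{j=1}^4a_j(1+\alpha_j(x))e^{ip_j\cdot x}.\tag{12}$$

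Here $a_j$ are the amplitudes of $\psi_v$, and $\psi_A$ contains the modes within $12r$ of the $p_j$. Put $1+\alpha_j=\sqrt{1+u_j}\,e^{i\theta_j}$, $\varrho_j=|a_j|^2(1+u_j)$ and $\Theta=\theta_1-\theta_2+\theta_3-\theta_4$.

For small $\epsilon$, quartic terms whose carrier wave vectors do not cancel integrate to zero. Hence, exactly,

$$\mathcal F(\psi_A)=\int\Big\{\sum_j|a_j|^2\big(|\nabla\alpha_j|^2+2u_j\,p_j\cdot\nabla\theta_j\big)+U\Big\},\tag{13}$$

$$U=\sum_j(|p_j|^2-\mu)\varrho_j+\frac g2\Big[2\Big(\sum_j\varrho_j\Big)^2-\sum_j\varrho_j^2-8\sqrt{\varrho_1\varrho_2\varrho_3\varrho_4}\cos\Theta\Big].$$

The function $U$ is stationary at $u=\Theta=0$. Its increment from that point is

$$\frac g{32}\Big[\Big(\sum_j u_j\Big)^2+\sum_j u_j^2+4\Theta^2\Big],$$

with relative error $O(\sigma+|\tau|)$. We also have $|2u_jp_j\cdot\nabla\theta_j|\le\frac12|\nabla\alpha_j|^2+4K^2u_j^2$. It follows that, with $L^2$ norms on the right,

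$$\mathcal F(\psi_A)-\mathcal F(\psi_v)\gtrsim\|\nabla\alpha\|^2+g\|u\|^2+g\|\Theta\|^2 .\tag{14}$$

The field $\chi$ never occupies both members of a pair in (9), so $Q(\chi)\ge\|\chi\|^2/4$. The other terms of second or higher order in $\chi$ are $O(K^2+g\sigma+g|\tau|)\|\chi\|^2$. Together these terms contribute at least $g\|\chi\|^2/8$.

It remains to bound the term linear in $\chi$, which is $2g\,{\rm Re}\int\bar\chi|\psi_A|^2\psi_A$. Let $\alpha_{>l}$ denote the part of $\alpha$ with wave numbers above $l$, and split $\psi_A$ at $l=4r$. The cubic term formed from the inner part has no Fourier overlap with $\chi$. Neither does the term that is linear in the outer part and quadratic in $\psi_v$. What is left is $O(g\sigma\|\alpha_{>4r}\|\,\|\chi\|)$.

For $|q|>r$, at most one of the modes $\pm q$ of $\alpha_j$ is present. Hence $\|\alpha_{>l}\|^2=2\|{\rm Re}\,\alpha_{>l}\|^2$ for $l\ge r$. Since $2\,{\rm Re}\,\alpha_j=u_j-|\alpha_j|^2$, this gives

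$$\|\alpha_{>l}\|\lesssim\|u\|+\sigma\|\alpha_{>l/2}\| .$$

Applying this at $l=4r$ and at $l=2r$, and using $\|\alpha_{>r}\|\le\|\nabla\alpha\|/r$, we bound the linear term by a constant times

$$\big(\sigma\sqrt g\,\|u\|+\sigma^3\sqrt\gamma\,\|\nabla\alpha\|\big)\sqrt g\,\|\chi\| .\tag{15}$$

The positive terms absorb (15) whenever $\sigma$ is below a small multiple of $\gamma^{-1/6}$.

Finally, a phase rotation and a translation set the means of $\theta_1,\theta_2,\theta_3$ to zero, and $\Theta$ then controls the mean of $\theta_4$. By the Poincaré inequality, the right side of (14) together with $g\|\chi\|^2$ controls $d^2$. We have proved (7), with

$$c\gtrsim1,\qquad d_0^2\simeq\gamma^{-1/3}K^{-1}.\tag{16}$$

Inside the trap, (11) gives $N_0\lesssim d_0^2/K^2=O(K^{-3})$.

Now let $E$ satisfy (4). Choose $n\equiv1\pmod4$ with $0\le n+5g/8-E<4$, and take $n_{1,2}=n\pm m$ with $m=0,4,8,\dots$. Integer points on the sphere $|k|^2=n_i$ become equidistributed as $n_i\to\infty$ with $n_i\equiv1\pmod4$ [15]. Nearly perpendicular $k_1,k_2$ of these lengths therefore exist for large $K$.

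By (6), the energy $E_v=n+5g/8-2m^2/g$ falls below $E$ for some $m\le\sqrt{2g}+4$. It does so in steps of size $O(g^{-1/2})=O(\gamma^{-1/2}K^{-1})$. For large $\gamma$ these steps are smaller than the window $cd_0^2$ given by (16). The first crystal below $E$ thus supplies the trap, which proves (b).

We turn to arbitrary nonlinearity, including the value $C_{\rm nl}=2000$ of Ref. [1]. Near the ground state we fix the phase by $c_0=\sqrt{1-n}$, where now $n=1-N_0$, and write $\phi=\psi-c_0$. The remaining $M$ amplitudes are canonical coordinates, and $M$ is even. The Hamiltonian is

$$\begin{aligned}H={}&\frac g2+\sum_{k\ne0}(k^2+g)|c_k|^2+g\,{\rm Re}\!\int\phi^2+2g\sqrt{1-n}\int|\phi|^2{\rm Re}\,\phi\\&+\frac g2\Big(\int|\phi|^4-3n^2-2n\,{\rm Re}\!\int\phi^2\Big).\end{aligned}\tag{17}$$

With $\beta_k=(1+2g/k^2)^{-1/4}$, the Bogoliubov transformation

$$c_k=\tfrac12(\beta_k+\beta_k^{-1})b_k+\tfrac12(\beta_k-\beta_k^{-1})\bar b_{-k}$$

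turns the quadratic part into $\omega\cdot I$. Here $I_k=|b_k|^2$ and $\omega_k=(k^4+2gk^2)^{1/2}$, and the momentum is $P=\sum kI_k$. Equipartition would make the time average of $\omega_kI_k$ the same for all modes.

**Result 2.** *Let $g>0$ be transcendental, as it is whenever $C_{\rm nl}$ is rational, and let $R\equiv1$ or $2\pmod4$. Choose signs $\sigma_1,\dots,\sigma_R$ and a tolerance $\eta_0>0$. Choose populations $J^*_k\ge0$, supported on the modes $k=\sigma_aae_1$ with $1\le a\le R$, such that $\sum kJ^*_k=0$ and $\omega\cdot J^*=1$.*

*Then there are $p_*>0$ and $E_*>g/2$ such that, for every $E\in(g/2,E_*)$, invariant tori fill a subset of $\Sigma_E$ of microcanonical probability at least $p_*$. On these tori, for all $k$ and all times,*

$$\Big|\frac{I_k(t)}{E-g/2}-J^*_k\Big|<\eta_0 .\tag{18}$$

*For any $R\ge3$, if $E$ and $P$ are not fixed, (18) holds on a set of positive measure in the sphere $N=1$, at arbitrarily small $E-g/2$.*

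Two different choices of $J^*$ give disjoint invariant sets of positive probability, so the flow on $\Sigma_E$ is not ergodic. The cutoff of Ref. [1] has $R=14$ and is covered.

On the tori, $(1-N_0)/(E-g/2)$ stays close to $\sum J_k^*(k^2+g)/\omega_k$. For $C_{\rm nl}=2000$ this sum is $0.32$ if the populated modes are $e_1$ and $-2e_1$, and $0.0045$ if they are $13e_1$ and $-14e_1$. The depletion at a given energy can thus differ permanently by a factor of about 70.

Our proof populates the modes on successively smaller scales, an idea used for untruncated equations in Refs. [16,10]. We check non-degeneracy arithmetically, as in the work of Procesi and Procesi [9]. The new step is a congruence that survives every change of scale and the constraint $P=0$.

All normal form coefficients below belong to the field generated over $\mathbb Q$ by the functions $g$ and $\beta_k(g)$. A nonzero element of this field is algebraic over $\mathbb Q(g)$, so it has no zero or pole at transcendental $g$. Its expansion at $g=0$ has rational coefficients. We write $F\equiv a\pmod{2^l}$ when $F$ is regular at $g=0$ and $F(0)-a$ is $2^l$ times a fraction with odd denominator. In particular, $F\equiv1\pmod 2$ implies that $F\ne0$ at our value of $g$.

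We also recall the Birkhoff step. The *charge* $\ell$ of a monomial $m$ has as its entry $\ell_k$ the power of $b_k$ minus the power of $\bar b_k$. For a quadratic part $\Omega\cdot I$, the divisor of $m$ is $\Delta_m=\Omega\cdot\ell$. The flow generated by $\sum iV_mm/\Delta_m$ removes a cubic part $\sum V_mm$. Each unordered pair of cubic monomials then adds the quartic term

$$\frac{V_mV_{m'}}2\Big(\frac1{\Delta_{m'}}-\frac1{\Delta_m}\Big)\sum_k\Big(\frac{\partial m}{\partial b_k}\frac{\partial m'}{\partial\bar b_k}-\frac{\partial m}{\partial\bar b_k}\frac{\partial m'}{\partial b_k}\Big).\tag{19}$$

A second flow removes all quartic monomials with nonzero divisor. For the pairs that survive, $\Delta_{m'}=-\Delta_m$, so (19) is $V_mV_{m'}/\Delta_m$ times a polynomial with integer coefficients.

The frequencies of different shells $|k|={\rm const}$ are linearly independent functions of $g$, since they have different branch points. The Birkhoff step for (17) therefore leaves only products of actions and *exchange* monomials

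$$b_kb_l\bar b_p\bar b_q,\qquad k+l=p+q,\quad|k|=|p|,\quad|l|=|q|,\quad k\ne p .\tag{20}$$

An exchange monomial cannot have two factors from a set of collinear modes with distinct lengths. Indeed, $k=l$ is impossible by the triangle inequality. If $k,l$ or $k,q$ were distinct members of such a set, (20) would locate $p$ on two tangent spheres and so force $p=k$. The remaining pairs are equivalent to these or have equal lengths.

Call a real quartic Hamiltonian *admissible* if it has the form

$$Z=\tfrac12I\cdot AI+\sum_{m\ \rm exchange}z_mm,\qquad A\equiv-\mathbb 1\ ({\rm mod}\ 4),\quad z_m\equiv0\ ({\rm mod}\ 2).\tag{21}$$

We claim that the normal form of (17) is

$$H=\frac g2+\omega\cdot I+g\Big[Z-\frac12\Big(\sum_kI_k\Big)^2\Big]+O(|b|^5),\tag{22}$$

with $Z$ admissible.

To see this, divide the quartic terms by $g$ and let $g\to0$. The resonant part of the second line of (17) becomes $-\frac12(\sum I_k)^2-\frac12\sum I_k^2$, plus each exchange monomial with coefficient 2. All cubic coefficients are $O(g)$, so (19) contributes in this limit only if $\Delta_m$ vanishes at $g=0$. This requires $m=b_kb_l\bar b_{k+l}$ with $k\cdot l=0$, or its conjugate. In that case $|\Delta_m|=g+O(g^2)$ and $V_m=2g+O(g^2)$, so the contribution is a multiple of 4. This proves the claim.

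Next we divide the modes into an ordered list of groups, each consisting of collinear modes of distinct lengths. By reflection we may assume $\sigma_1=1$. The first three groups are $\{\sigma_aae_s:1\le a\le R\}$ for $s=1,2,3$, and we call them *balanced*. Every other mode forms a *free* group by itself.

For a balanced group $D$, let $X_D\subset\mathbb R^D$ be the hyperplane $\sum_{j\in D}j_s\xi_j=0$. For a free group, let $X_D=\mathbb R^D$. A *symmetry* of $Z$ is a vector $\nu$ orthogonal to the charges of all its monomials.

**Lemma.** *Let $S$ be the set of modes in a final part of this list, and let $Z$ be admissible on $S$. Let $X\subset\mathbb R^S$ be the subspace on which $\sum k_sy_k=0$ for each axis $s$ that carries a balanced group in $S$. There is a symmetric matrix $B\equiv-\mathbb 1\pmod4$ with the following property.*

*For every $\eta>0$ there are $I^0\in X$, $\lambda>0$ and a real analytic embedding $b=\Phi(\theta,y)$, bounded and holomorphic for $|{\rm Im}\,\theta_k|<1$ and $|y_k|<1$. In these coordinates the symplectic form is $\lambda\,dy\wedge d\theta$, and*

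$$\nu\cdot I=\nu\cdot(I^0+\lambda y)\quad\text{for every symmetry }\nu,\tag{23}$$

$$Z=(\text{affine in }y)+\lambda^2\big(\tfrac12y\cdot By+f\big),\quad|f|\le\eta,\quad\text{for complex }y\in X.\tag{24}$$

*The populations $I$ are within $\eta$ of a vector $J$ supported on the first group $D$. This vector is chosen together with $B$, as close as we wish to any given nonzero, nonnegative element of $X_D$.*

The proof is by induction on the number of groups, the empty case being trivial. Let $S'=S\setminus D$. We mark quantities belonging to $S'$ with a prime, and extend vectors by zero where necessary.

For $j\in D$ put $b_j=\sqrt{J_j+\xi_j}\,e^{-i\theta_j}$, with $J\in X_D$ positive and rational. Expand $Z$ with $b'=O(\rho)$ and $\xi=O(\rho^2)$. Since an exchange monomial has at most one factor in $D$, the terms of order $\rho^2$ are just $J\cdot A(\xi+I')$. The terms of order $\rho^3$ have coefficients $V_m=z_m\sqrt{J_j}$ and do not depend on $\xi$. We can therefore use (19), with divisors $\Delta=J\cdot A\ell$.

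Call a charge $\ell$ *resonant* if $\xi\cdot A\ell$ vanishes identically in $g$ for all $\xi\in X_D$. Up to order $\rho^4$, every charge has $\sum_{j\in D}|\ell_j|\le2$. We claim that a resonant one has $\ell_j=0$ throughout $D$. This follows from $(A\ell)_j\equiv-\ell_j\pmod4$:

- For a free group, resonance gives $\ell_j\equiv0\pmod4$, and so $\ell_j=0$.
- For a balanced group, it gives $\ell_j\equiv j_s\ell_{e_s}\pmod4$. The value $\ell_{e_s}=\pm1$ is excluded by the mode with $|j|=2$, and $\ell_{e_s}=\pm2$ by the mode with $|j|=3$. Hence $\ell_{e_s}=0$, and all $\ell_j$ vanish.

We choose $J$ so that each $J_j$ has an odd denominator and a numerator not divisible by 4. Such points are dense in $X_D$. For a balanced group, take odd numerators and denominators for $|j|\ge2$ and solve for $J_{e_s}$. If its numerator is divisible by 4, change the entry with $|j|=3$ by twice the reciprocal of a large odd number. By density we can also avoid the finitely many proper subspaces on which a nonresonant charge has $\Delta=0$.

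A cubic monomial containing the mode $j$ now has $\Delta_m\equiv\pm J_j\pmod4$, so $\Delta_m/J_j\equiv1\pmod2$. The surviving terms (19) have coefficients $z_mz_{m'}J_j/\Delta_m\equiv0\pmod4$. After the Birkhoff step,

$$Z={\rm const}+J\cdot A(\xi+I')+\tfrac12\xi\cdot A\xi+\xi\cdot AI'+Z'+O(\rho^5).\tag{25}$$

Here $Z'$ is independent of $\xi$ and $\theta_j$, and is admissible on $S'$. The transformation preserves $\nu\cdot I$ for every symmetry $\nu$ of $Z$, and $\nu$ restricts to a symmetry of $Z'$. Because $Z'$ contains only resonant charges, the restriction of $A\zeta$ is also a symmetry of $Z'$ for every $\zeta\in X_D$.

To impose the momentum constraint, let $\pi(I')=\sum_{k\in S'}k_sI_k$ for a balanced group, and $\pi=0$ for a free one. Let $\hat e\in\mathbb R^D$ be the unit vector of the mode $e_s$, and put $\zeta=\xi+\pi(I')\hat e$. Then

$$\xi\cdot AI'+Z'=\zeta\cdot AI'+Z'',\qquad Z''=Z'-\pi(I')\,\hat e\cdot AI' .$$

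The off-diagonal entries of $A$ are multiples of 4, so $Z''$ is admissible. It has the same symmetries as $Z'$.

Apply the induction hypothesis to $Z''$, obtaining $B'$, $\Phi'$, $I'^0$ and $\lambda'$. Then set

$$b'=\rho\,\Phi'(\theta',y'),\qquad\xi=\rho^2\big[\lambda'y_D-\pi(I'^0)\hat e\big],\qquad\lambda=\rho^2\lambda' .$$

This gives (23), with $I^0=J+\rho^2[I'^0-\pi(I'^0)\hat e]\in X$. For $y\in X$, the vector $\zeta=\lambda[y_D+\pi(y')\hat e]$ lies in $X_D$, and $y'$ lies in $X'$. We can thus evaluate $J\cdot AI'$ and $\zeta\cdot AI'$ exactly, using (23) for $\Phi'$. Equation (25) becomes (24), with

$$y\cdot By=y_D\cdot Ay_D+2\big[y_D+\pi(y')\hat e\big]\cdot Ay'+y'\cdot B'y' .$$

This matrix is independent of $\eta$ and satisfies $B\equiv-\mathbb 1\pmod4$. The additional error in $f$ is $O(\rho^5/\lambda^2)$, which vanishes as $\rho\to0$ with $\Phi'$ fixed. In the same limit $I\to J$, and the Lemma is proved.

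We apply the Lemma to (22), with $J$ close to $J^*$, and set $b=\delta\,\Phi(\theta,y)$. The vectors $\omega$, $\mathbf 1=(1,\dots,1)$ and the three components of $k$ are all symmetries. Hence $P=0$ means $y\in X$, and there

$$H=E(\delta)+g\delta^4\lambda^2\big(\Omega\cdot y+\tfrac12y\cdot Wy+f\big),\qquad W=B-\mathbf 1\mathbf 1^{T}.\tag{26}$$

For small $\delta$ we have $|f|\le2\eta$ and $\Omega=\omega/(g\delta^2\lambda)+O(1)$. The constant $E(\delta)=g/2+\delta^2\omega\cdot I^0+O(\delta^4)$ takes every value slightly above $g/2$.

We need the twist $W$ to be non-degenerate on $V=\{y\in X:\omega\cdot y=0\}$. First, $\det W\equiv M+1\equiv1\pmod2$, and

$$W^{-1}\equiv-\mathbb 1+\frac{\mathbf 1\mathbf 1^T}{M+1}\pmod 4 .$$

The restriction to $V$ is then non-degenerate exactly when the $4\times4$ matrix $\Gamma_{ab}=v^a\cdot W^{-1}v^b$ is invertible, where $v^0_k=\omega_k$ and $v^s_k=k_s$.

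At $g=0$ these four vectors are mutually orthogonal, and each has an even sum. Under sign changes of the coordinates, points off the axes form orbits of size 4 or 8. Only the axes therefore contribute to $\sum k_s^2$ and $\sum|k|^4$ modulo 4, and both sums are congruent to $2\lceil R/2\rceil$. Thus

$$\Gamma\equiv2\lceil R/2\rceil\,\mathbb 1\pmod4 .\tag{27}$$

For $R\equiv1,2\pmod4$ this gives $\det(\Gamma/2)\equiv1\pmod2$, as required.

We use the KAM theorem in the form of Ref. [17]. Let $h(y)+f(y,\theta)$ be real analytic on a fixed complex neighbourhood of a ball times a torus, with $h''$ invertible and $|f|\le\eta$. If $\eta$ is small enough, all but a measure $O(\sqrt\eta)$ of the real domain is filled by invariant tori with Diophantine linear flow. The constants depend only on the dimension, the domain, and bounds on $h''$ and its inverse. In particular they do not depend on $h'$.

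To apply it at a fixed energy, remove the translations by setting $\theta_{e_s}=0$ for $s=1,2,3$. The other $M-3$ components of $y$ are coordinates on $X$. Pick one of them, $y_0$, on which $\omega\cdot y$ depends, and call the rest $\hat y$. Then $\Omega\cdot y=\Omega_0(y_0+v\cdot\hat y)$, where $|\Omega_0|\to\infty$ and $v\to v_\infty$ as $\delta\to0$.

On a smaller domain independent of $\eta$ and $\delta$, the equation $H=E(\delta)$ has the solution $y_0=-\mathcal Y(\hat y,\theta)$, with

$$\mathcal Y=v\cdot\hat y+\Omega_0^{-1}\big[\tfrac12\hat y\cdot W_V\hat y+O(\eta)\big].$$

Here $W_V$ is the restriction of $W$ to $V$. Put $u=y_0+\mathcal Y$, and consider the auxiliary Hamiltonian

$$\Omega_0u+\tfrac12u^2=\Omega\cdot y+\tfrac12\hat y\cdot W_V\hat y+\tfrac12(y_0+v_\infty\cdot\hat y)^2+O(\eta).\tag{28}$$

Its Hessian has determinant $\det W_V\ne0$, independently of $\eta$ and $\delta$. The KAM theorem therefore applies, and we fix $\eta$ accordingly.

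Each torus of (28) lies in a level set of $u$. The orbits on different levels differ only by a translation of $y_0$, and those on $u=0$ are the orbits of the PGPE on $\Sigma_E$. Translating the tori to $u=0$ and using Fubini's theorem, we find that they cover all but $O(\sqrt\eta)$ of the domain in $(\hat y,\theta)$. They stay in the range of $\Phi$, which gives (18).

It remains to bound their probability. Since $H-g/2\ge\sum k^2|c_k|^2$, the whole of $\Sigma_E$ lies in $|b|=O(\delta)$. After rescaling $b$ by $\delta$, its equation tends smoothly to $\omega\cdot I=\omega\cdot I^0$, $\sum kI_k=0$.

The Liouville measure restricted to the cone $P=0$ is homogeneous and locally finite, and each ray of the cone crosses the energy level once, transversally. The total rescaled microcanonical measure therefore stays bounded. On the chart, this measure tends to a fixed positive multiple of $d\hat y\,d\theta$. The tori thus have probability at least some $p_*>0$, independent of $E$.

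For the last statement of Result 2, we treat every group as free, so that $X=\mathbb R^M$. The KAM theorem then applies directly to (26), because $\det W\equiv1\pmod2$ for every cutoff. This completes the proof.

These results have definite limits. We have no estimates of $E_*$, $p_*$ or $\gamma_0$, and we expect $E_*$ to lie far below the energies of Ref. [1]. Condition (3) requires about 1.8 times the largest nonlinearity simulated there. For $R\equiv0,3\pmod4$, the test (27) is inconclusive at exactly zero momentum. Neither result contradicts the relaxation seen in those simulations, and a proof of that relaxation for their random-phase initial states remains open.

In conclusion, number, energy and momentum do not determine the long-time state of the PGPE. At low energy, and for the parameters of Ref. [1], a nonvanishing fraction of initial states keeps nonthermal quasiparticle populations forever. At strong nonlinearity the energy surface is itself disconnected, over a macroscopic range of energies. In that regime no continuous modification of the dynamics that conserves $N$, $H$ and $P$, including added noise, can restore ergodicity.

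---

[1] M. J. Davis, S. A. Morgan, and K. Burnett, Phys. Rev. Lett. **87**, 160402 (2001).

[2] M. J. Davis, S. A. Morgan, and K. Burnett, Phys. Rev. A **66**, 053618 (2002).

[3] M. J. Davis and S. A. Morgan, Phys. Rev. A **68**, 053615 (2003).

[4] P. B. Blakie, A. S. Bradley, M. J. Davis, R. J. Ballagh, and C. W. Gardiner, Adv. Phys. **57**, 363 (2008).

[5] Y. Deng and Z. Hani, arXiv:2311.10082.

[6] G. Krstulovic and M. Brachet, Phys. Rev. Lett. **106**, 115303 (2011); Phys. Rev. E **83**, 066311 (2011).

[7] A. Biasi, O. Evnin, and B. A. Malomed, arXiv:2304.10308.

[8] E. Faou, L. Gauckler, and C. Lubich, Commun. Partial Differ. Equ. **38**, 1123 (2013).

[9] M. Procesi and C. Procesi, Commun. Math. Phys. **312**, 501 (2012); Adv. Math. **272**, 399 (2015).

[10] J. Bernier, B. Grébert, and T. Robert, arXiv:2412.11845.

[11] J. Bernier and M. Procesi, arXiv:2610.26044.

[12] B. Rink, Commun. Math. Phys. **218**, 665 (2001); A. Henrici and T. Kappeler, Commun. Math. Phys. **278**, 145 (2008).

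[13] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **94**, 308 (1990).

[14] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[15] W. Duke, Invent. Math. **92**, 73 (1988); W. Duke and R. Schulze-Pillot, Invent. Math. **99**, 49 (1990).

[16] J. Pöschel, Ergodic Theory Dyn. Syst. **22**, 1537 (2002).

[17] L. Biasco and L. Chierchia, arXiv:1612.01903, Theorem 1.
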